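\documentclass[12pt,a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\grad}{grad}

\title[Biharmonic Riemannian submersions]{A short proof of the Wang--Ou
theorem on biharmonic Riemannian submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{58E20, 53C43}
\keywords{Biharmonic maps, Riemannian submersions, space forms.}

\begin{document}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize A theorem of Wang and Ou says that every biharmonic
Riemannian submersion from a $3$-manifold of constant sectional
curvature to a surface is harmonic. We give a short local proof with
no division into cases. Along a single horizontal geodesic, the
biharmonic equation yields a polynomial identity of degree at most
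four, and three of its coefficients give the result. The proof does
not need to know that the mean curvature of the fibers is basic.}
\end{quote}

\section{Introduction and the main result}

We work in the smooth category. The symbol $M^3(c)$ stands for a
Riemannian $3$-manifold of constant sectional curvature
$c\in\mathbb{R}$, which need not be complete.

A map $\varphi:(M,g)\longrightarrow(N,h)$ is {\em harmonic} if its
tension field $\tau(\varphi)={\rm Trace}_g\nabla{\rm d}\varphi$ is
zero, and {\em biharmonic} if it is critical for
$\frac12\int|\tau(\varphi)|^2$ under compactly supported variations.
By Jiang's formula \cite{Ji}, the second condition is the vanishing of
\begin{equation}\label{bit}
\tau^2(\varphi)={\rm Trace}_g
(\nabla^\varphi\nabla^\varphi-\nabla^\varphi_{\nabla^M})\tau(\varphi)
-{\rm Trace}_gR^N({\rm d}\varphi,\tau(\varphi)){\rm d}\varphi,
\end{equation}
where $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. In particular,
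harmonic maps are biharmonic.

The converse holds for isometric immersions of surfaces into
$\mathbb{R}^3$, by Chen--Ishikawa \cite{CI} and Jiang \cite{Ji2}, and
into $\mathbb{H}^3$, by Caddeo--Montaldo--Oniciuc \cite{CMO}. The
purpose of this paper is to give a short proof of the counterpart for
submersions, which is due to Wang and Ou \cite[Theorem 3.3]{WO}.

\medskip
{\bf Theorem \ref{MT}.} {\em A Riemannian submersion
$\pi:(M^3(c),g)\longrightarrow(N^2,h)$ is biharmonic if and only if it
is harmonic.}
\medskip

The argument in \cite{WO} starts from a lemma
\cite[Lemma 3.1]{WO} asserting that the mean curvature vector $H$ of
the fibers is basic, that is, the lift of a vector field on $N$. It
then aligns a basic frame with $H$ and examines seven curvature
equations case by case. Miura and Maeta \cite[Appendix]{MM} gave
another proof in the same frame. That lemma, however, is stated for
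all Riemannian submersions from $M^3(c)$, and in this generality it
can fail when the horizontal distribution is integrable (see
Example~\ref{ex}). A complete proof along these lines must therefore
derive it from biharmonicity. Maeta and Shito, who extended the
theorem to $M^{n+1}(c)\longrightarrow N^n$, do this by a further and
longer case analysis: see \cite[Lemma 3.1]{MS1} for $n\ge3$, and
\cite[Section 3]{MS2}, which includes $n=2$. For submersions defined
on all of a Euclidean space or a sphere, Maeta \cite{Ma} treats fibers
of any dimension using the classification of metric fibrations of
those spaces.

The proof below dispenses with the lemma, the aligned frame and both
case analyses. Besides \eqref{bit}, it quotes only the standard facts
from O'Neill \cite{On} recalled in Section~2. Some of its steps come
from the earlier work. Lemma~\ref{L1} is a frame-free form of the
curvature equations used in \cite{WO}. The equation given by
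Lemma~\ref{L2} occurs in \cite{WO} for basic $H$, and in \cite{MS1}
for an integrable horizontal distribution. In the integrable case
Maeta and Shito also differentiate the curvature equations twice along
the fibers, as we do in \eqref{pq}. What we add is that this step
works without integrability, and that one substitution turns the
resulting equation into a polynomial identity which settles the whole
theorem.

\section{Riemannian submersions from $3$-dimensional space forms}

This section computes the bitension field of a Riemannian submersion
$\pi:M^3(c)\longrightarrow N^2$. Working locally, let $V$ be a unit
vertical field, let $H=\nabla_VV$, and orient $N$. We identify the
horizontal bundle with $\pi^{-1}TN$ through ${\rm d}\pi$. It then
carries the pull-back connection $D=\nabla^\pi$ and the rotation $J$
by a right angle, which commutes with $D$. If $X$ is basic, then $JX$
is basic and $D_VX=0$.

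We use the following facts from \cite{On}. For horizontal $X,Y$, the
horizontal part of $\nabla_XY$ is $D_XY$, and its vertical part $A_XY$
is a skew-symmetric tensor. If $X,Y$ are orthonormal, the Gauss
curvature of $N$ satisfies $K^N\circ\pi=c+3|A_XY|^2$. If $X$ is basic,
then $[X,V]$ is vertical.

Writing $A_XY=-\sigma\langle JX,Y\rangle V$, we thus have, for
horizontal $X,Y$,
\begin{equation}\label{conn}
\nabla_XY=D_XY-\sigma\langle JX,Y\rangle V,\qquad
\nabla_XV=\sigma JX.
\end{equation}
Since $\langle[X,V],V\rangle=-\langle\nabla_VX,V\rangle=\langle
H,X\rangle$, a basic field $X$ satisfies
\begin{equation}\label{br}
[X,V]=\langle H,X\rangle V,\qquad
\nabla_VX=\sigma JX-\langle H,X\rangle V.
\end{equation}
Finally, $K^N\circ\pi=c+3\sigma^2$ is constant along the fibers, so
$V(\sigma)=0$.

\begin{lemma}\label{L1}
For every horizontal vector $X$,
\begin{equation}\label{str}
D_XH=\langle H,X\rangle H+(c-\sigma^2)X,\qquad
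\grad\sigma=2\sigma H.
\end{equation}
\end{lemma}

\begin{proof}
We may take $X$ to be a basic unit field. By \eqref{conn} and
\eqref{br},
\[
cX=R(X,V)V=\nabla_XH-\sigma\nabla_V(JX)-\langle H,X\rangle H.
\]
The horizontal part of $\nabla_V(JX)$ is $-\sigma X$, which gives the
first formula. Now let $Y=JX$, so that $[X,Y]=D_XY-D_YX-2\sigma V$.
Then
\[
0=R(X,Y)V=\nabla_X(\sigma JY)-\nabla_Y(\sigma JX)
-\sigma J(D_XY-D_YX)+2\sigma H.
\]
The horizontal part of this is $-X(\sigma)X-Y(\sigma)Y+2\sigma H$,
which gives the second formula.
\end{proof}

\begin{lemma}\label{L2}
The tension field of $\pi$ is $\tau(\pi)=-H$, and
\begin{equation}\label{bih}
-\tau^2(\pi)=D_VD_VH+(|H|^2+3c-3\sigma^2)H.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_1,e_2$ be any horizontal orthonormal frame. By \eqref{conn},
$\nabla_{e_i}e_i=D_{e_i}e_i$, so only $V$ contributes to the tension
field and $\tau(\pi)=-H$. Differentiating the first formula in
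\eqref{str}, and then using both, we get
\begin{align*}
\sum_i(D_{e_i}D_{e_i}-D_{\nabla_{e_i}e_i})H
&=\sum_i\langle D_{e_i}H,e_i\rangle H+D_HH-\grad(\sigma^2)\\
&=(|H|^2+2c-6\sigma^2)H+D_HH.
\end{align*}
By \eqref{bit}, $-\tau^2(\pi)$ is the sum of this expression, the
vertical term $D_VD_VH-D_HH$, and the curvature term
$-\sum_iR^N(e_i,H)e_i=(c+3\sigma^2)H$.
\end{proof}

The next example is not used in the proof. It shows why $H$ may not be
assumed basic, even when $M^3(c)$ is complete.

\begin{example}\label{ex}
Write the metric of $\mathbb{H}^2$ as $h=dx^2+\cosh^2x\,dy^2$, and
give $\mathbb{H}^2\times\mathbb{R}$ the metric
\[
g=h+f^2dz^2,\qquad f=\cosh x\cosh y+\tfrac12\sin z\,\sinh x.
\]
It is complete because $f\ge\frac12$. The slices $z={\rm const}$ are
totally geodesic copies of $\mathbb{H}^2$. On each of them $f$ is a
linear function in the hyperboloid model, so ${\rm Hess}_hf=fh$, and
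hence $R(X,V)V=-f^{-1}\nabla_X\grad_hf=-X$ for $X$ tangent to a slice.
Thus $g$ has curvature $-1$, and the projection to the first factor is
a Riemannian submersion $\mathbb{H}^3\longrightarrow\mathbb{H}^2$.
Here $H=-\grad_h\ln f$ is not basic, since $|H|=\frac12|\sin z|$ on
the fiber $x=y=0$.
\end{example}

\section{Proof of the main result}

\begin{theorem}\label{MT}
A Riemannian submersion $\pi:(M^3(c),g)\longrightarrow(N^2,h)$ is
biharmonic if and only if it is harmonic.
\end{theorem}

\begin{proof}
Suppose that $\pi$ is biharmonic and that $H\ne0$ at a point $x_0$.
Using geodesic parallel coordinates on $N$, choose a basic unit field
$X$ near $x_0$ with $D_XX=0$ and with $X=H/|H|$ at $x_0$. Put
\[
\kappa=\langle H,X\rangle,\qquad p=V(\kappa),\qquad q=V(p),
\]
and let a prime denote differentiation by $X$. Lemma~\ref{L1} gives
\begin{equation}\label{ric}
\kappa'=\kappa^2+c-\sigma^2,\qquad \sigma'=2\kappa\sigma
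\end{equation}
near $x_0$. By \eqref{br}, $(Vu)'=V(u')+\kappa Vu$ for every function
$u$. Taking $u=\kappa$ and then $u=p$, and recalling that
$V(\sigma)=0$, we obtain
\begin{equation}\label{pq}
p'=3\kappa p,\qquad q'=3p^2+4\kappa q.
\end{equation}

From now on we restrict everything to the integral curve $\gamma(t)$
of $X$ with $\gamma(0)=x_0$. The field $Z=H-\kappa X$ vanishes at
$x_0$, and $D_XZ=\kappa Z$ by \eqref{str} and \eqref{ric}. Hence
$H=\kappa X$ along $\gamma$. Since $D_VX=0$, we have
$q=\langle D_VD_VH,X\rangle$, so \eqref{bih} and \eqref{ric} yield
\[
q=-\kappa^3-3\kappa(c-\sigma^2),\qquad
q'=-3(\kappa')^2+12\kappa^2\sigma^2 .
\]
The second equation of \eqref{pq} therefore reads
\begin{equation}\label{key}
3p^2+3(\kappa')^2=4\kappa^2(\kappa^2+3c).
\end{equation}

Let $w(t)=\exp\big(2\int_0^t\kappa\big)$. By \eqref{ric} and
\eqref{pq}, the functions $\kappa^2+\sigma^2+c$, $\sigma^2$ and $p^2$
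solve $u'=2j\kappa u$ for $j=1,2,3$ respectively. So there are
constants $a_j$ with
\[
\kappa^2+\sigma^2+c=a_1w,\qquad \sigma^2=a_2w^2,\qquad p^2=a_3w^3 .
\]
Then $\kappa^2=a_1w-a_2w^2-c$ and $\kappa'=a_1w-2a_2w^2$, and
\eqref{key} becomes
\[
3a_3w^3+3(a_1w-2a_2w^2)^2=4(a_1w-a_2w^2-c)(a_1w-a_2w^2+2c).
\]
As $w'(0)=2|H(x_0)|\ne0$, the values of $w$ fill an interval, and this
is an identity of polynomials in $w$. The constant terms give
$0=-8c^2$, and the coefficients of $w^4$ give $12a_2^2=4a_2^2$. Hence
$c=a_2=0$. The coefficients of $w^2$ now give $3a_1^2=4a_1^2$, so
$a_1=0$. It follows that $\kappa=0$, contrary to
$\kappa(x_0)=|H(x_0)|\ne0$.

Thus a biharmonic $\pi$ has $\tau(\pi)=-H=0$. The converse is
immediate from \eqref{bit}.
\end{proof}

Lemma~\ref{L1} also gives a local form of the statements about
Riemannian submersions in \cite[Corollary 3.4]{WO}, without the
Bernstein theorems for harmonic morphisms used there.

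\begin{corollary}
If $\pi:M^3(c)\longrightarrow N^2$ is a biharmonic Riemannian
submersion, then $c\ge0$ and $K^N\circ\pi=4c$. If $c=0$, then $\pi$ is
locally an orthogonal projection
$\mathbb{R}^3\longrightarrow\mathbb{R}^2$, up to isometries.
\end{corollary}

\begin{proof}
By Theorem~\ref{MT}, $H=0$, so \eqref{str} gives $c=\sigma^2\ge0$ and
$K^N\circ\pi=c+3\sigma^2=4c$. If $c=0$, then $V$ is parallel by
\eqref{conn}, so in local Euclidean coordinates the fibers are
parallel lines.
\end{proof}

\end{document}
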